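\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weighted Efficient Domination for $P_6$-Free Graphs\\ by a Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An {\em efficient dominating set} ({\em e.d.}) of a graph $G=(V,E)$ is a set $D \subseteq V$ such that the closed neighborhoods of its vertices partition $V$. The {\em Weighted Efficient Domination} (WED) problem is to find an e.d.\ of minimum weight. Lokshtanov, Pilipczuk and van Leeuwen and, independently, Brandst\"adt and Mosca proved that WED can be solved in polynomial time on $P_6$-free graphs.

We give a short, self-contained proof of this theorem. In a connected $P_6$-free graph, it suffices to guess two vertices of the solution and to choose the others greedily by degree and weight. The running time is ${\cal O}(n^3)$, which improves the bounds ${\cal O}(n^6 m)$ and ${\cal O}(n^5 m)$ of Brandst\"adt and Mosca.
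\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$, and we say that $v$ {\em dominates} the vertices of $N[v]=N(v) \cup \{v\}$. A set $D \subseteq V$ is an {\em efficient dominating set} ({\em e.d.}) if $|N[v] \cap D|=1$ for all $v \in V$; these are the {\em perfect codes} of Biggs \cite{Biggs1973}. The {\sc Efficient Domination} (ED) problem is to decide whether $G$ has an e.d. In {\sc Weighted Efficient Domination} (WED), we are also given weights $w: V \to \mathbb{N} \cup \{\infty\}$, and we have to find an e.d.\ of least total weight or report that no e.d.\ has finite weight.

\medskip

We denote the chordless path on $k$ vertices by $P_k$, and we call a graph {\em $P_k$-free} if none of its induced subgraphs is a $P_k$. ED is NP-complete on $P_7$-free graphs, whereas WED is polynomial on $P_5$-free graphs; see \cite{BraMilNev2013}. For some time, $P_6$ was the only graph whose exclusion led to an unknown complexity, and solutions were found for subclasses such as $P_6$-free chordal graphs \cite{BraEscFri2015}.

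\medskip

Two independent proofs settled the $P_6$-free case in 2015. Lokshtanov, Pilipczuk and van Leeuwen \cite{LokPilvan2018} use potential maximal cliques and dynamic programming over a minimal triangulation. Brandst\"adt and Mosca \cite{BraMos2015} give a direct algorithm with time bound ${\cal O}(n^6 m)$, lowered to ${\cal O}(n^5 m)$ in the journal version \cite{BraMos2016}. Theirs is the simplest earlier proof that we know. It passes to unipolar graphs by a join-reduction and a component-reduction, and it handles unipolar graphs by proving that an auxiliary digraph is acyclic and then enumerating candidates in three exceptional cliques.

\medskip

In this paper, we replace all of these stages by one structural fact. Every e.d.\ $D$ of a connected $P_6$-free graph contains vertices $s,t$ with the following property: if $v$ has distance at least 3 from both $s$ and $t$, then $N[v] \subseteq N[r]$ for the vertex $r \in D$ dominating $v$. Once $s$ and $t$ are known, the remaining vertices of $D$ can therefore be recognized by their degrees. This solves WED in time ${\cal O}(n^3)$. The proof, in Section \ref{sec:main}, relies on no earlier result.

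\medskip

Several ideas are borrowed. Guessing a vertex of $D$ and completing the solution by lightest universal vertices of components is the method of Brandst\"adt, Milani\v{c} and Nevries \cite{BraMilNev2013} for $P_5$-free graphs, and our greedy step is a variant of it. The argument for Lemma \ref{paths} is a standard one, and versions of it appear in both \cite{BraMos2015} and \cite{LokPilvan2018}. The last paragraph of the proof of Lemma \ref{twovertices} adapts the argument of \cite{BraMos2015} which yields a vertex contacting all components. What we believe to be new is Lemma \ref{twovertices} itself, with its choice of $s$ and $t$, and the resulting algorithm.

\section{WED on $P_6$-free graphs in cubic time}\label{sec:main}

As in \cite{BraMos2015}, a vertex $u \notin U$ {\em contacts} a set $U \subseteq V$ if $N(u) \cap U \neq \emptyset$. We identify the components of an induced subgraph with their vertex sets, and $\dist$ denotes the distance in $G$.

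\medskip

In Subsections \ref{sec:paths} and \ref{sec:two}, $G$ is a connected $P_6$-free graph and $D$ is an e.d.\ of $G$. We first describe how induced paths enter connected sets, and then use this to find the two vertices $s$ and $t$. The algorithm follows in Subsection \ref{sec:alg}.

\subsection{Induced paths into connected sets}\label{sec:paths}

For $v \in V$, let $d(v)$ be the vertex of $D$ that dominates $v$, and let
\[
T(v) := \{d(u) : u \in N[v]\} = \{r \in D : \dist(v,r) \le 2\}.
\]
We call $v$ {\em mixed} if $|T(v)| \ge 2$. No vertex of $D$ is mixed, and by definition:
\begin{equation}\label{notmixed}
v \mbox{ is not mixed if and only if } N[v] \subseteq N[d(v)].
\end{equation}

We also have:
\begin{equation}\label{P4}
\mbox{If } uv \in E \mbox{ and } d(u) \neq d(v), \mbox{ then } (d(u),u,v,d(v)) \mbox{ is an induced } P_4.
\end{equation}
Indeed, $u$ and $v$ are mixed and hence not in $D$, and any chord would cause some vertex to be dominated twice.

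\medskip

A set $U \subseteq V$ is {\em large} if $G[U]$ is connected and $|U \cap D| \ge 2$. For example, the vertex set of the path in (\ref{P4}) is large.

\begin{lemma}\label{paths}
Let $U$ be a large set, and let $u \notin U$ contact $U$.
\begin{itemize}
\item[$(i)$] There is an induced path $(u,a,b)$ with $a,b \in U$.
\item[$(ii)$] Suppose that $U$ contains $d(y),y,y',d(y')$, where $yy' \in E$ and $d(y) \neq d(y')$. If $d(u) \notin T(y)$, then there is an induced path $(u,a,b,c)$ with $a,b,c \in U$.
\end{itemize}
\end{lemma}

{\bf Proof.}
$(i)$: Since $u$ has at most one neighbor in $D$, it has a non-neighbor in $U$. As $G[U]$ is connected, some edge $ab$ of $G[U]$ joins a neighbor $a$ of $u$ to a non-neighbor $b$ of $u$.

\medskip

$(ii)$: Since $d(u) \notin T(y)$, the vertex $u$ is adjacent to none of $y$, $d(y)$, $d(y')$. If $uy' \in E$, then by (\ref{P4}) we can take the path $(u,y',y,d(y))$. Otherwise, $d(y),y,y',d(y')$ lie in one component $K$ of $G[U \setminus N(u)]$, and $K$ is large. Since $u$ contacts $U$, we have $K \neq U$, so some $a \in U \setminus K$ contacts $K$. Then $a \in N(u)$, because $K$ is a component of $G[U \setminus N(u)]$. By $(i)$, there is an induced path $(a,b,c)$ with $b,c \in K$, and $(u,a,b,c)$ is induced as well.
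\qed

\subsection{Reaching all mixed vertices from two vertices of $D$}\label{sec:two}

\begin{lemma}\label{twovertices}
There are $s,t \in D$, not necessarily distinct, such that $s \in T(y)$ or $t \in T(y)$ for every mixed vertex $y$.
\end{lemma}

{\bf Proof.}
We may assume that some vertex is mixed. Choose a mixed vertex $x$ with $|T(x)|$ as small as possible, and let
\[
s := d(x), \qquad Z := N(x) \setminus N[s], \qquad R := V \setminus (N[x] \cup N[s]).
\]
Then $V$ is the disjoint union of $N[s]$, $Z$ and $R$, and $Z \neq \emptyset$ by (\ref{notmixed}). Choose $z \in Z$ contacting as many large components of $G[R]$ as possible, and let $t := d(z)$. Then $s$ and $t$ are distinct elements of $T(x)$, and $P := \{s,x,z,t\}$ is large.

\medskip

A vertex $v \in N[x] \cup N[s]$ satisfies both $s \in T(v)$ and $d(v) \in T(x)$. Hence:
\begin{equation}\label{inR}
\mbox{If } s \notin T(v) \mbox{ or } d(v) \notin T(x), \mbox{ then } v \in R. \mbox{ In particular, } D \setminus \{s\} \subseteq R.
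\end{equation}

Suppose that $y$ is a mixed vertex with $s,t \notin T(y)$. Since $|T(y)| \ge |T(x)|$ and $T(y)$ misses two elements of $T(x)$, at least two elements of $T(y)$ lie outside $T(x)$. One of them differs from $d(y)$, so $y$ has a neighbor $y'$ with $d(y') \neq d(y)$ and $d(y') \notin T(x)$. By (\ref{inR}), we have $y,y' \in R$, and also $d(y),d(y') \in R$, since these two vertices belong to $T(y)$ and thus differ from $s$. Let $Q$ be the component of $G[R]$ containing these four vertices. Then $Q$ is large, and Lemma \ref{paths} $(ii)$ applies to every vertex $u$ that contacts $Q$ and has $d(u) \in \{s,t\}$. We show first:
\begin{equation}\label{PQ}
\mbox{No vertex of } P \mbox{ belongs to } Q \mbox{ or contacts } Q.
\end{equation}

{\em Proof.} The vertices $s,x,z$ are not in $R$, and $s$ and $x$ have no neighbor in $R$. If $z$ contacted $Q$, then Lemma \ref{paths} $(ii)$ would give an induced path $(z,a,b,c)$ with $a,b,c \in Q$, and $(s,x,z,a,b,c)$ would be an induced $P_6$. So $z$ does not contact $Q$, and its neighbor $t \in R$ lies in a component of $G[R]$ other than $Q$. $\diamond$

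\medskip

Since $G$ is connected, some vertex $z' \notin Q$ contacts $Q$. We have $z' \notin R$, and $z' \notin P$ by (\ref{PQ}). Moreover:
\begin{equation}\label{zprime}
z' \in Z.
\end{equation}

{\em Proof.} Otherwise $z' \in N(s)$, so $z'$ contacts $P$ and $d(z')=s$. The two parts of Lemma \ref{paths} give induced paths $(z',p,q)$ with $p,q \in P$ and $(z',a,b,c)$ with $a,b,c \in Q$. By (\ref{PQ}), $(q,p,z',a,b,c)$ is an induced $P_6$, which is impossible. $\diamond$

\medskip

Thus $z' \in Z$ contacts the large component $Q$, while $z$ does not. By the choice of $z$, there is another large component $Q'$ of $G[R]$ that is contacted by $z$ but not by $z'$. Lemma \ref{paths} $(i)$ gives induced paths $(z,a,b)$ with $a,b \in Q'$ and $(z',a',b')$ with $a',b' \in Q$. If $zz' \in E$, then $(b,a,z,z',a',b')$ is an induced $P_6$. If $zz' \notin E$, then $(b,a,z,x,z',a')$ is an induced $P_6$. Both cases are impossible, so no such vertex $y$ exists.
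\qed

\subsection{The greedy algorithm for WED on $P_6$-free graphs}\label{sec:alg}

As usual, adding or comparing two weights counts as one step.

\medskip

{\bf Algorithm Greedy-WED}

\medskip

{\bf Given:} A connected $P_6$-free graph $G=(V,E)$ with vertex weights $w$.\\
{\bf Task:} Return a lightest e.d.\ of $G$, or report that no e.d.\ has finite weight.

\begin{itemize}
\item[(a)] Compute all distances in $G$. List the vertices by non-increasing degree, and vertices of equal degree by non-decreasing weight.

\item[(b)] {\bf For all} $s,t \in V$ with $s=t$ or $\dist(s,t) \ge 3$ {\bf do}
\begin{itemize}
\item[(b.1)] Let $S := \{s,t\}$ and $U := \{v \in V : \dist(v,s) \ge 3 \mbox{ and } \dist(v,t) \ge 3\}$.

\item[(b.2)] Scan $U$ in the order of the list, and add the current vertex to $S$ whenever it is not yet dominated by $S$. Abandon the pair $s,t$ as soon as some vertex is dominated twice.

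\item[(b.3)] {\bf If} the pair was not abandoned and $S$ dominates $V$ {\bf then} record $S$.
\end{itemize}

\item[(c)] Return a lightest recorded set. If no recorded set has finite weight, report that $G$ has no e.d.\ of finite weight.
\end{itemize}

\begin{lemma}\label{greedy}
Algorithm Greedy-WED performs its task in time ${\cal O}(n^3)$.
\end{lemma}

{\bf Proof.}
{\em Correctness:} Every recorded set is an e.d. It remains to show that for every e.d.\ $D$, a set of weight at most $w(D)$ is recorded. Take $s,t \in D$ as in Lemma \ref{twovertices}. Distinct vertices of $D$ have distance at least 3, so Step (b) considers this pair, and $D \setminus \{s,t\} \subseteq U$. By Lemma \ref{twovertices}, no vertex of $U$ is mixed, and (\ref{notmixed}) gives:
\begin{equation}\label{inside}
\mbox{For all } v \in U, \mbox{ we have } N[v] \subseteq N[d(v)] \mbox{ and } d(v) \in D \setminus \{s,t\}.
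\end{equation}

For $r \in D \setminus \{s,t\}$, let $r^*$ be the first vertex of $U \cap N[r]$ in the list. Since $r$ itself belongs to $U \cap N[r]$, the degree of $r^*$ is at least that of $r$. On the other hand, $N[r^*] \subseteq N[r]$ by (\ref{inside}). Hence $N[r^*]=N[r]$, and the order of the list implies $w(r^*) \le w(r)$.

\medskip

The sets $N[r]$, $r \in D$, are pairwise disjoint. So for $r \in D \setminus \{s,t\}$, by (\ref{inside}), no vertex of $N[r]$ is dominated by $s$, by $t$, or by a vertex of $U \setminus N[r]$. Consequently, the scan adds $r^*$ to $S$. This dominates all of $N[r]$, for the first time, and no further vertex of $N[r]$ is added. Thus the pair is not abandoned, and the scan ends with
\[
S = \{s,t\} \cup \{r^* : r \in D \setminus \{s,t\}\}.
\]
This set dominates $V$ and has weight at most $w(D)$.

\medskip

{\em Time bound:} Step (a) takes time ${\cal O}(n^3)$, using one breadth-first search from each vertex. In Step (b), we mark the vertices of $N[v]$ when $v$ enters $S$, and we stop at the first attempt to mark a vertex again. There are at most $n+1$ attempts, so each of the at most $n^2$ pairs takes time ${\cal O}(n)$, including the computation of $U$ and of $w(S)$. Step (c) compares at most $n^2$ weights.
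\qed

\medskip

The e.d.'s of an arbitrary graph are exactly the unions of one e.d.\ from each component. Running the algorithm on every component therefore proves:

\begin{theorem}\label{main}
On $P_6$-free graphs, WED can be solved in time ${\cal O}(n^3)$.
\end{theorem}

\section{Conclusion}

Theorem \ref{main} gives the polynomial side of the dichotomy for WED on $P_k$-free graphs by a single greedy procedure. The proof does not use the signs of the weights, so it also covers the maximum weight version.

\medskip

The algorithm yields some further information. If $G$ is connected and $P_6$-free, and no two vertices have the same closed neighborhood, then $r^*=r$ in the proof of Lemma \ref{greedy}. Such a graph thus has at most $n(n+1)/2$ efficient dominating sets, and the algorithm records all of them.

\medskip

Finally, one vertex does not suffice in Lemma \ref{twovertices}. Attach a leaf to each vertex of a 4-cycle. The resulting graph is $P_6$-free, its leaves form an e.d., and all vertices of the cycle are mixed, but each leaf has distance 3 from one of them.

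\end{document}
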